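# Local past dynamic logic without extra groups: first-order trace languages and asynchronous cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adsul, Gastin, Kulkarni and Weil proved that the logic LocPastPDL defines all regular languages of Mazurkiewicz traces. Their formulas count modulo integers even when the language does not. We show that, over every distributed alphabet, a language can be defined using only the simple groups that divide its syntactic monoid. In particular, the process-wise *since* modality alone is expressively complete for first-order logic. The first-order trace languages are thus exactly those accepted by local cascade products of localized reset automata, or by aperiodic asynchronous automata. This was known for acyclic architectures. We extend the theorem to infinite traces, and determine exactly when gossip requires a group.

## 1. Introduction

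A Mazurkiewicz trace describes a run of finitely many processes that synchronize on shared actions. By Zielonka's theorem [20], every regular trace language is accepted by an asynchronous automaton. The first-order definable languages form a robust subclass: they are the star-free languages, and also those recognized by aperiodic monoids [11, 13]. Over words, they are accepted by counter-free automata and, by the Krohn–Rhodes theorem [14], by cascades of two-state resets. This paper proves the distributed counterpart.

Our main result refines the expressive completeness of the local past propositional dynamic logic LocPastPDL, established by Adsul, Gastin, Kulkarni and Weil [2] on the basis of [4]. For a class $\mathcal G$ of finite simple groups, we consider the fragment $\mathsf{LocPastPDL}[\mathcal G]$ in which a process can evaluate *since* and compute products in groups of $\mathcal G$. We prove that it defines precisely the languages whose syntactic monoid has all its simple group divisors in $\mathcal G$. Taking all groups gives the theorem of [2]. Taking none gives first-order logic.

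The closest earlier work is that of Adsul, Gastin, Sarkar and Weil [3]. They proved an asynchronous Krohn–Rhodes theorem for acyclic architectures and asked what happens for other alphabets. In general, their characterizations of first-order logic, which build on Diekert and Gastin [8], need extra modalities or the gossip automaton of Mukund and Sohoni [16]. Adsul and Sohoni [5] had shown that gossip is not aperiodic. The paper [2] implements gossip as a cascade, using cyclic counters unrelated to the language. Some weaker temporal fragments are characterized in [1].

We answer three questions from the conclusion of [2]. We identify a fragment of LocPastPDL matching first-order logic, determine the power of cascades of localized resets, and treat infinite traces. We also show that a single prime always suffices for gossip, and that no group is needed precisely when the dependence graph is chordal and each of its triangles has a common process.

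Since gossip may require a group, the proof has to avoid it. We construct a clock which is fast enough to cut every trace into layers that each miss a letter. It is also slow enough that all processes agree on the time up to a constant. Clock readings can then be compared with bounded counters, which are aperiodic. Each layer is handled by induction on the alphabet, and one process multiplies the results after a fixed delay. The argument uses the classical Krohn–Rhodes theorem, but neither Zielonka's theorem nor the results of [2, 4, 8].

Several ingredients have precedents. Induction on the alphabet with relativized formulas appears in [8, 19]. Our routes and marks are close to the sd-paths and $\mathsf{same}$ formulas of [2]. The clock resembles a network synchronizer [6], and it supplies a substitute for the fairness that is assumed in [7].

Section 2 defines the logics, Section 3 proves expressive completeness, and Section 4 gives the applications.

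## 2. Fragments of Local Past Propositional Dynamic Logic

### 2.1 Basic notions about traces and monoids

Let $\mathcal P$ be a finite set of processes and $\Sigma$ a finite alphabet. Each letter $a$ has a nonempty location $\mathrm{loc}(a)\subseteq\mathcal P$, and $\Sigma_i=\{a\mid i\in\mathrm{loc}(a)\}$. Processes with no letter are discarded, also when passing to a subalphabet. Two letters are *dependent* if their locations meet. The *dependence graph* joins distinct dependent letters, and $\Sigma$ is *connected* if this graph is.

A *trace* $t=(E,\le,\lambda)$ is a finite $\Sigma$-labelled poset in which events with dependent labels are comparable, and an event and its immediate successors have dependent labels. Traces form a monoid $\mathrm{Tr}(\Sigma)$. The *$i$-events*, those labelled in $\Sigma_i$, form a chain $E_i$ with last element $\mathsf L_i(t)$. The last $i$-event strictly below $e$ is $\mathsf Y_i(e)$. **Integer-valued maps take the value $0$ at events that do not exist.**

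We write ${\downarrow}e=\{f\mid f\le e\}$ and ${\Downarrow}e=\{f\mid f<e\}$. A *prefix* is a downward closed set $D$ of events. For a letter $b$, the prefix $\partial_bD$ is ${\downarrow}f$ if $f$ is the last $b$-event of $D$, and is empty if $D$ has no $b$-event. If $\kappa\colon E\to\mathbb N$ is monotone, its *layers* $\kappa^{-1}(0),\kappa^{-1}(1),\dots$ are convex. They induce traces whose product, in this order, is $t$.

Throughout, $\mathcal G$ is a class of finite simple groups containing every simple group that divides one of its members. A *$\mathcal G$-monoid* is a finite monoid all of whose simple group divisors lie in $\mathcal G$. The $\emptyset$-monoids are the aperiodic monoids. A *$\mathcal G$-automaton* is a complete deterministic word automaton whose transition monoid is a $\mathcal G$-monoid. We use two standard facts [12, 14].

* The $\mathcal G$-monoids are closed under division, direct product and wreath product.
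* **Krohn–Rhodes theorem.** The state of a $\mathcal G$-automaton is a function of the state of a cascade whose components are two-state reset automata and groups of $\mathcal G$ acting on themselves. In a reset automaton, each letter acts as the identity or as a constant.

### 2.2 Syntax and semantics of $\mathsf{LocPastPDL}[\mathcal G]$

Sentences and event formulas are given by
$$\Phi::=\mathsf{EM}_i\,\varphi\mid\Phi\vee\Phi\mid\neg\Phi,\qquad
\varphi::=a\mid\varphi\vee\varphi\mid\neg\varphi\mid\varphi\,\mathsf S_i\,\varphi\mid\mathsf{Prod}_i^{\gamma,g}(\varphi_1,\dots,\varphi_k),$$
where $g\in G$ and $\gamma\colon\{0,1\}^k\to G$ for some $G\in\mathcal G$. The semantics is as follows.

* $\mathsf{EM}_i\,\varphi$ holds if $\mathsf L_i(t)$ exists and satisfies $\varphi$.
* $a$ holds at $e$ if $\lambda(e)=a$.
* $\varphi\,\mathsf S_i\,\psi$ holds at $e$ if $e\in E_i$, some $i$-event $f<e$ satisfies $\psi$, and all $i$-events strictly between $f$ and $e$ satisfy $\varphi$.
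* $\mathsf{Prod}_i^{\gamma,g}(\varphi_1,\dots,\varphi_k)$ holds at $e$ if $e\in E_i$ and $g$ is the product, over the $i$-events $f<e$ in increasing order, of the images under $\gamma$ of the truth vector of $\varphi_1,\dots,\varphi_k$ at $f$.

The value of a formula at $e$ depends only on ${\downarrow}e$. We put $\ominus_i\varphi=\bot\,\mathsf S_i\,\varphi$ and $\mathsf{on}_i=\bigvee_{a\in\Sigma_i}a$.

The logic LocPastPDL of [2] has modalities $\langle\pi\rangle\varphi$, where $\pi$ is a regular expression over tests and backward moves $\leftarrow_i$ along one process. The formula $\varphi\,\mathsf S_i\,\psi$ is $\langle\leftarrow_i\cdot(\varphi?\cdot\leftarrow_i)^*\rangle\psi$, and $\mathsf{Prod}$ is expressible by Kleene's theorem. So our logics are fragments of LocPastPDL. When $\mathcal G$ contains all simple groups, Lemma 3.2 below shows that nothing is lost. For $\mathcal G=\emptyset$ we obtain the logic $\mathsf{LocTL}[\mathsf S_i]$ of [3].

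## 3. Expressive Completeness of $\mathsf{LocPastPDL}[\mathcal G]$

**Theorem 3.1.** *Over any distributed alphabet, a trace language is recognized by a $\mathcal G$-monoid if and only if it is defined by a $\mathsf{LocPastPDL}[\mathcal G]$ sentence.*

The passage from sentences to monoids is a direct translation, given in Proposition 4.1. The converse is Proposition 3.6. It rests on the layering stated in Proposition 3.5, which we construct in Section 3.3.

### 3.1 Definable labellings and their properties

A *labelling* $\theta$ assigns to the events of each trace values in a fixed finite set. It is *definable* if every property "$\theta(e)=x$" is expressed by an event formula. A labelling specified only on $i$-events takes a default value elsewhere.

Functions of finitely many definable labellings are definable. At an $i$-event, $\mathsf S_i$ retrieves the value of a definable labelling at the last earlier $i$-event satisfying a given formula. Since a definable labelling is a function of the truth values of finitely many formulas, one over a subalphabet extends to one over $\Sigma$.

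The *outcome* of $\theta$ on $t$ is the tuple $(\theta(\mathsf L_i(t)))_{i\in\mathcal P}$, with entry $\bot$ when $E_i=\emptyset$. Each possible outcome of a definable labelling is described by a sentence.

**Lemma 3.2.** *Let a $\mathcal G$-automaton read the values of a definable labelling along process $i$. Its states before and after each $i$-event are definable.*

*Proof.* By the Krohn–Rhodes theorem it suffices to treat the components of a cascade, one after another. The input of each is definable by induction. A reset automaton starting in state $0$ is in state $1$ before $e$ exactly when $(\neg\rho_0)\,\mathsf S_i\,\rho_1$ holds at $e$, where $\rho_j$ says that the input resets to $j$. The state of a group is given by $\mathsf{Prod}$. The state after $e$ is a function of the state before $e$ and the input. ∎

**Lemma 3.3.** *Let $\rho$ be an integer-valued map on $i$-events, bounded uniformly over all traces. Suppose that $\rho(e)=f_{\theta(e)}(\rho(\mathsf Y_i(e)))$, where $\theta$ is definable and each $f_x\colon\mathbb Z\to\mathbb Z$ is nondecreasing. Then $\rho$ is definable.*

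*Proof.* Suppose $|\rho|\le C$. Truncating the maps $f_x$ to $[-C,C]$ gives an automaton that computes $\rho$. Every word acts as a nondecreasing map of a finite chain. The orbits of such a map are monotone, hence eventually constant. The automaton is therefore aperiodic, and Lemma 3.2 applies. ∎

Suppose that $\kappa$ gives a monotone map $E\to\mathbb N$ for each trace. We call $\kappa$ *tracked* if, for every $i$, the increment
$$\Delta_i\kappa(e)=\kappa(e)-\kappa(\mathsf Y_i(e))\qquad(e\in E_i)$$
is a definable labelling. In particular the increments are bounded.

**Lemma 3.4.** *Let $\kappa$ be tracked.*

1. *For every formula $\varphi$ and $k\ge0$, there is a formula $\mathsf O^\kappa_k\varphi$ that holds at $e$ exactly when $\varphi$ holds at some $f\le e$ with $\kappa(f)=\kappa(e)-k$.*
2. *Let $\theta$ be definable, and let $\theta^\kappa(e)$ be the value of $\theta$ at $e$ computed in the layer of $e$ alone. Then $\theta^\kappa$ is definable.*

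*Proof.* Let $\mathsf{new}_i$ express $\Delta_i\kappa>0$. The formula
$$\varphi\,\mathsf S_i^\kappa\,\psi=\neg\mathsf{new}_i\wedge\big((\varphi\wedge\neg\mathsf{new}_i)\,\mathsf S_i\,\psi\big)$$
is *since* restricted to the current layer.

(1) If $f\le e$, there is a sequence $f=e_0<\dots<e_s=e$ in which consecutive events share a process. A shortest such sequence uses no process twice, so $s\le|\mathcal P|$. It stays in one layer if $\kappa(f)=\kappa(e)$. Hence $\mathsf O_0^\kappa\varphi$ is obtained by applying the operation $\psi\mapsto\psi\vee\bigvee_i(\top\,\mathsf S_i^\kappa\,\psi)$ to $\varphi$, $|\mathcal P|$ times.

For $k>0$, go from $f$ to $e$ by single steps along processes and consider the last step at which $\kappa$ increases. This gives
$$\mathsf O_k^\kappa\varphi=\mathsf O_0^\kappa\bigvee_i\bigvee_{1\le\delta\le k}\big(\Delta_i\kappa=\delta\ \wedge\ \ominus_i\mathsf O^\kappa_{k-\delta}\varphi\big).$$

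(2) We translate formulas inductively, replacing $\mathsf S_i$ by $\mathsf S_i^\kappa$. For a group modality with translated arguments, let $\Pi(e)$ be the product over all $i$-events strictly below $e$. The product within the layer is $\Pi(f)^{-1}\Pi(e)$, where $f$ is the last $i$-event at or below $e$ satisfying $\mathsf{new}_i$. It is $\Pi(e)$ if there is no such $f$. In both cases it is definable. ∎

### 3.2 Evaluating a morphism layer by layer

The following proposition is the core of the paper.

**Proposition 3.5.** *Let $\Sigma$ be connected, with at least two letters. There are a constant $K\ge1$ and a map $\ell$, tracked already in $\mathsf{LocPastPDL}[\emptyset]$, with the following properties.*

* **(L1)** *No layer of $\ell$ contains every letter of $\Sigma$.*
* **(L2)** *For every prefix $D$ and letter $b$, we have $\ell(D)-\ell(\partial_bD)<K$.*

*Here $\ell(D)$ is the maximum of $\ell$ on $D$, and $\ell(\emptyset)=0$.*

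We call $\ell(e)$ the *level* of $e$. We defer the proof and first use the proposition to obtain the remaining direction of Theorem 3.1.

**Proposition 3.6.** *Let $h\colon\mathrm{Tr}(\Sigma)\to M$ be a morphism to a $\mathcal G$-monoid. There is a definable labelling whose outcome on $t$ determines $h(t)$.*

*Proof.* We use induction on $|\Sigma|$. For one letter, apply Lemma 3.2 to $M$ acting on itself. If $\Sigma$ is disconnected, split it into two nonempty mutually independent parts. Then $t=t't''$, where $t'$ and $t''$ use disjoint sets of processes. The labellings for the two parts determine $h(t')$ and $h(t'')$.

Now let $\Sigma$ be connected with $|\Sigma|\ge2$. Combine the labellings for the alphabets $\Sigma\setminus\{b\}$ with the set of letters occurring in ${\downarrow}e$. This set is definable by Lemma 3.4(1) with $\kappa=0$. We obtain a definable $\theta$ whose outcome determines $h(u)$ for every trace $u$ that misses a letter.

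Let $u_0,u_1,\dots$ be the layers of $\ell$ in $t$, and let $u_n$ be empty for $n<0$. Put $y_n=h(u_n)$. Let $\sigma_i(n)$ be the value of $\theta^\ell$ at the last $i$-event of $u_n$, or $\bot$ if there is none. By (L1), there is a fixed function $F$ with
$$y_n=F\big((\sigma_i(n))_{i\in\mathcal P}\big).\tag{1}$$

*Step 1: reading earlier layers.* For $k\ge1$, define
$$\omega_{i,k}(e)=\begin{cases}\sigma_i(\ell(e)-k)&\text{if ${\downarrow}e$ contains an $i$-event of level greater than $\ell(e)-k$,}\\ \bot&\text{otherwise.}\end{cases}$$
This labelling is definable. Indeed, it takes a value $x\ne\bot$ exactly when
$$\bigvee_{1\le\delta\le k}\mathsf O^\ell_{k-\delta}\big(\Delta_i\ell=\delta\ \wedge\ \ominus_i(\theta^\ell=x)\big)$$
holds. The formula looks for the step at which process $i$ leaves layer $\ell(e)-k$.

Suppose $k\ge K$ and $\ell(e)-k\ge0$. Applying (L2) to ${\downarrow}e$ and a letter of $\Sigma_i$ shows that the first case of the definition applies. Thus $\omega_{i,k}(e)=\sigma_i(\ell(e)-k)$ for all $k\ge K$, both sides being $\bot$ when the index is negative. By (1), the labelling $e\mapsto y_{\ell(e)-k}$ is definable for each $k\ge K$.

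*Step 2: multiplying earlier layers.* Fix a process $p$. At a $p$-event $e$, put
$$z(e)=y_{\ell(\mathsf Y_p(e))-K+1}\cdots y_{\ell(e)-K}.$$
This product has $\Delta_p\ell(e)$ factors, a bounded and definable number. So $z$ is definable by Step 1. Apply Lemma 3.2 to $M$ acting on itself. It shows that the product of the values of $z$ over the $p$-events up to $e$, which is
$$H(e)=\prod_{n\le\ell(e)-K}y_n,$$
is definable.

*Step 3: aligning the processes.* Put $\ell_i=\ell(\mathsf L_i(t))$. For $b\in\Sigma_i$ and $e\in E_i$, let
$$\mathrm{gap}_{i,b}(e)=\ell(e)-\ell(\partial_b{\downarrow}e).$$
This is bounded by (L2). It equals $0$ if $\lambda(e)=b$, and $\mathrm{gap}_{i,b}(\mathsf Y_i(e))+\Delta_i\ell(e)$ otherwise. So it is definable by Lemma 3.3. If $b\in\Sigma_i\cap\Sigma_j$, then
$$\ell_i-\ell_j=\mathrm{gap}_{i,b}(\mathsf L_i(t))-\mathrm{gap}_{j,b}(\mathsf L_j(t)).$$
Since $\Sigma$ is connected, the outcomes of the gaps determine all differences $\ell_i-\ell_j$.

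*Step 4: the last layers.* By (L2), $\ell(E)-K<\ell_i\le\ell(E)$ for every $i$. Consequently
$$h(t)=H(\mathsf L_p(t))\cdot y_{\ell_p-K+1}\cdots y_{\ell_p+K-1},\tag{2}$$
where the first factor is $1$ if $E_p=\emptyset$. Let $n$ be one of the displayed indices. By Step 3 we know $\ell_i-n$, which is less than $2K$. Moreover,
$$\sigma_i(n)=\begin{cases}\bot&\text{if $E_i=\emptyset$ or $n>\ell_i$,}\\ \theta^\ell(\mathsf L_i(t))&\text{if $E_i\ne\emptyset$ and $n=\ell_i$,}\\ \omega_{i,\ell_i-n}(\mathsf L_i(t))&\text{if $E_i\ne\emptyset$ and $n<\ell_i$.}\end{cases}\tag{3}$$
By (1)–(3), $h(t)$ is determined by the outcome of the tuple formed by $\theta^\ell$, $H$, the gaps, and the $\omega_{i,k}$ with $k<2K$. ∎

### 3.3 Construction of the layers

In this subsection $\mathcal G=\emptyset$. Choose a walk $a_1,\dots,a_m$ in the dependence graph that visits every letter. Thus $m\ge2$, and consecutive letters are distinct and dependent.

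An event is *$1$-marked* if its label is $a_1$. It is *$(k+1)$-marked* if it is the first $a_{k+1}$-event above some $k$-marked event. These properties are defined by
$$\mu_1=a_1,\qquad\mu_{k+1}=a_{k+1}\wedge(\neg a_{k+1}\,\mathsf S_{i_k}\,\mu_k),$$
where $i_k\in\mathrm{loc}(a_k)\cap\mathrm{loc}(a_{k+1})$. The $m$-marked events are called *ticks*. They all carry the letter $a_m$, so they form a chain. Let $T(D)$ be the number of ticks in a prefix $D$, and put $T(e)=T({\downarrow}e)$.

**Lemma 3.7.**

1. *If $e_1<\dots<e_m$ are labelled $a_1,\dots,a_m$, then $T(e_1)<T(e_m)$.*
2. *For every prefix $D$ and letter $b$, we have $T(D)-T(\partial_bD)<m$.*

*Proof.* (1) Put $f_1=e_1$, and let $f_{k+1}$ be the first $a_{k+1}$-event above $f_k$. By induction, $f_k$ exists, is $k$-marked, and satisfies $f_k\le e_k$. So $f_m$ is a tick with $e_1<f_m\le e_m$.

(2) The set $D\setminus\partial_bD$ is convex and has no $b$-event. Let $n_k$ be the number of its $k$-marked events.

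Suppose $e<e'$ are $(k+1)$-marked, and $e'$ is the first $a_{k+1}$-event above the $k$-marked event $f$. Then $f$ is comparable with $e$ and distinct from it. It is not below $e$, so $e<f<e'$. By convexity, $n_{k+1}\le n_k+1$.

Finally, $b=a_j$ for some $j$, so $n_j=0$ and $n_m\le m-j<m$. ∎

**Lemma 3.8.** *The map $T$ is tracked.*

*Proof.* A *route* is a word $w=b_0\cdots b_s$ of pairwise distinct letters, with $b_0=a_m$ and consecutive letters dependent. There are finitely many routes. Define
$$N_w(D)=T(\partial_{b_0}\partial_{b_1}\cdots\partial_{b_s}D),\qquad N_w(e)=N_w({\downarrow}e).$$
Thus $N_w$ counts the ticks reported along $w$. Repeated use of Lemma 3.7(2) gives
$$0\le T(D)-N_w(D)\le m|\Sigma|.\tag{4}$$
Put $d_w(e)=N_w({\downarrow}e)-N_w({\Downarrow}e)$. This is bounded by (4), and it vanishes unless $\lambda(e)=b_s$. If $b_s\in\Sigma_i$, then
$$d_w(e)=N_w(e)-N_w(\mathsf Y_i(e))\qquad(e\in E_i).\tag{5}$$

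*Each $d_w$ is definable.* For $w=a_m$, it is the indicator of the ticks. Let $w=vb$, and let $i$ be a process common to $b$ and the last letter of $v$. On $i$-events, the difference $\rho=N_v-N_w$ is bounded by (4). It satisfies
$$\rho(e)=\begin{cases}0&\text{if }\lambda(e)=b,\\ \rho(\mathsf Y_i(e))+d_v(e)&\text{otherwise.}\end{cases}$$
By induction and Lemma 3.3, $\rho$ is definable. On $i$-events we have $d_w(e)=\rho(\mathsf Y_i(e))+d_v(e)-\rho(e)$, and elsewhere $d_w=0$.

*Some route reports all ticks.* Let $W_i$ be the set of routes ending in $\Sigma_i$. It is nonempty by connectedness. We claim that
$$T(e)=\max_{w\in W_i}N_w(e)\qquad(e\in E_i).\tag{6}$$
This is clear if $T(e)=0$. Otherwise, let $f$ be the last tick in ${\downarrow}e$. Choose a shortest sequence $f\le e_0\le\dots\le e_s\le e$ with $\lambda(e_0)=a_m$, $\lambda(e_s)=\lambda(e)$, and consecutive labels dependent.

If $\lambda(e_j)=\lambda(e_k)$ with $j<k$, we could delete $e_{j+1},\dots,e_k$. Hence the labels form a route $w=b_0\cdots b_s$ in $W_i$. Descending induction on $j$ gives $e_j\in\partial_{b_j}\cdots\partial_{b_s}{\downarrow}e$. The prefix $\partial_{b_0}\cdots\partial_{b_s}{\downarrow}e$ therefore contains $f$, and $N_w(e)=T(e)$.

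*Comparing routes.* Let $w,w'\in W_i$. On $i$-events, $N_{w'}-N_w$ is bounded by (4), and its increments are $d_{w'}-d_w$ by (5). It is definable by Lemma 3.3. By (6), $T-N_w$ is then definable on $i$-events, and so is
$$\Delta_iT(e)=(T-N_w)(e)-(T-N_w)(\mathsf Y_i(e))+d_w(e).\qquad∎$$

*Proof of Proposition 3.5.* Let $r(e)$ be the largest $k\ge0$ for which the $T$-layer of $e$ contains events $e_1<\dots<e_k\le e$ labelled $a_1,\dots,a_k$. By Lemma 3.7(1), $r(e)<m$. The condition $r(e)\ge k$ is expressed by $\varphi_k$, where
$$\varphi_1=\mathsf O_0^Ta_1,\qquad\varphi_{k+1}=\mathsf O_0^T(a_{k+1}\wedge\varphi_k).$$
Set
$$\ell=mT+r.$$
The map $r$ is monotone within each $T$-layer and takes values in $\{0,\dots,m-1\}$. So $\ell$ is monotone. Its increments are definable, by Lemma 3.8 and the definability of $r$.

An event with $r(e)=k$ cannot carry the letter $a_{k+1}$, since it would extend its own witnessing chain. Here we use $a_k\ne a_{k+1}$ when $k\ge1$. As $r$ is constant on each layer of $\ell$, this proves (L1).

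The prefix $\partial_bD$ is empty or has a greatest element, so $mT(\partial_bD)\le\ell(\partial_bD)$. Lemma 3.7(2) now gives
$$\ell(D)\le mT(D)+m-1\le\ell(\partial_bD)+m^2-1.$$
Thus (L2) holds with $K=m^2$. ∎

**Example 3.9.** Let $a,b,c$ have locations $\{1,2\}$, $\{2,3\}$, $\{3,1\}$, and take the walk $a,b,c$. In $(abc)^N$, every $c$ is a tick and the levels are $1,2,3,\dots$. In $(ab)^Nc$, the nonempty layers are $a$, $b(ab)^{N-1}$ and $c$. The clock waits for as long as $c$ is absent.

## 4. Applications

### 4.1 Cascade products, Zielonka's theorem and the Krohn–Rhodes theorem

An *asynchronous automaton* has a finite set of local states for each process and an initial global state. A letter $a$ deterministically updates the states of the processes in $\mathrm{loc}(a)$, as a function of those states only. Acceptance is by a set of global states. The automaton is *aperiodic* if its transition monoid on all global states is aperiodic.

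A *local $\mathcal G$-cascade* is an asynchronous automaton given by a list of components, each located at one process. Each component is a two-state reset or a group of $\mathcal G$. On a letter $a$, the components located outside $\mathrm{loc}(a)$ do not move. Each other component applies the identity or a constant map if it is a reset, and a right multiplication if it is a group. The map applied depends only on $a$ and on the current states of the earlier components located in $\mathrm{loc}(a)$. These are local cascade products of localized automata in the sense of [2, 3].

**Proposition 4.1.** *For any finitely many formulas of $\mathsf{LocPastPDL}[\mathcal G]$, there is a local $\mathcal G$-cascade such that:*

* *the truth of each event formula at $e$ is determined by $\lambda(e)$ and the local states on $\mathrm{loc}(\lambda(e))$ just before $e$;*
* *the truth of each sentence is determined by the final global state.*

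*The transition monoid of a local $\mathcal G$-cascade is a $\mathcal G$-monoid.*

*Proof.* We use the standard translation [3], with one component for each modal subformula, inner subformulas first.

For $\varphi\,\mathsf S_i\,\psi$, process $i$ keeps a bit $s$, initially $0$, updated to $\psi\vee(\varphi\wedge s)$. This update is a constant or the identity. For $\mathsf{Prod}_i$, process $i$ keeps the running product. Both modalities are false outside process $i$, so every update uses only locally available information. For $\mathsf{EM}_i\,\varphi$, process $i$ stores the latest value of $\varphi$.

The transition monoid embeds in the wreath product of the monoids of the components, which are $\mathcal G$-monoids. ∎

This completes the proof of Theorem 3.1. It also gives the following decomposition.

**Theorem 4.2.** *Let $h\colon\mathrm{Tr}(\Sigma)\to M$ be a morphism onto a finite monoid. There is a local cascade of two-state resets and simple groups dividing $M$ whose global state after any trace $t$ determines $h(t)$. In every local cascade with this last property, each simple group dividing $M$ divides some component.*

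*Proof.* Apply Propositions 3.6 and 4.1, with $\mathcal G$ the class of simple groups dividing $M$. Conversely, if the state of a cascade determines $h(t)$, then $M$ is a quotient of its transition monoid. The last claim follows from Proposition 4.1, applied to the class of simple groups dividing its components. ∎

This is simulation on the reachable global states, which is all that language acceptance requires. We do not prove the stronger property in which the simulating map must also be defined, and commute with the transitions, on unreachable global states.

**Corollary 4.3.** *Over any distributed alphabet, the following are equivalent for a trace language $L$.*

1. *$L$ is first-order definable, in the signature with $\le$ and the letter predicates.*
2. *$L$ is definable in $\mathsf{LocTL}[\mathsf S_i]$.*
3. *$L$ is accepted by a local cascade product of localized two-state resets.*
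4. *$L$ is accepted by an aperiodic asynchronous automaton.*

*Proof.* A trace language is first-order definable if and only if it is recognized by an aperiodic monoid [11, 13]. So (4) implies (1), and (1) implies (2) by Theorem 3.1. Proposition 4.1 gives (2)⇒(3)⇒(4). ∎

### 4.2 Event formulas and gossip

A sentence combines the final information of all processes, whereas an event formula must be evaluated immediately. We now determine when this makes a difference. The *gossip constant* $\mathsf Y_i\le\mathsf Y_j$ holds at $e$ if $\mathsf Y_i(e)$ and $\mathsf Y_j(e)$ exist and are so ordered. A graph is *chordal* if it has no induced cycle of length at least four. Chordal alphabets are known to admit simpler asynchronous automata [10, 15].

**Theorem 4.4.** *The following are equivalent for $\Sigma$ and $\mathcal G$.*

1. *For every morphism $h$ to a $\mathcal G$-monoid, the labelling $e\mapsto h({\downarrow}e)$ is definable in $\mathsf{LocPastPDL}[\mathcal G]$.*
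2. *All gossip constants are definable in $\mathsf{LocPastPDL}[\mathcal G]$.*
3. *Either $\mathcal G\neq\emptyset$, or the dependence graph is chordal and any three pairwise dependent letters have a common process.*

*Proof.* **(1)⇒(2).** A gossip constant is a first-order property of ${\downarrow}e$. It is therefore determined by $h({\downarrow}e)$ for some aperiodic $h$.

**(2)⇒(3).** The argument is of the kind used in [5]. Suppose (3) fails. Then $\mathcal G=\emptyset$, and there is a cycle $b_1,\dots,b_s,c$ which is either induced with $s\ge3$, or a triangle with no common process. Put $u=b_1$ and $v=b_2\cdots b_s$. No process of $c$ takes part in both $u$ and $v$.

Consider an aperiodic asynchronous automaton. For large $N$, its global state $\mathbf s$ after $(uv)^N$ satisfies $\mathbf s\cdot uv=\mathbf s$. Hence $\mathbf s$ and $\mathbf s\cdot u$ agree on every process absent from $u$, and on every process absent from $v$. In particular they agree on $\mathrm{loc}(c)$. By Proposition 4.1, a given event formula has the same value at the last event of $(uv)^Nc$ and of $(uv)^Nuc$, for large $N$.

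Choose $i$ common to $b_1$ and $c$, and $j$ common to $b_s$ and $c$. Then $\mathsf Y_i\le\mathsf Y_j$ holds at the last event of the first trace and fails at that of the second. So (2) fails.

**(3)⇒(1), when $\mathcal G\ne\emptyset$.** For $X\subseteq\mathcal P$, let $\partial_Xt$ be the prefix generated by the events of the processes in $X$. We strengthen Proposition 3.6 as follows: there is a definable $\Theta$ such that, for each $X$, the entries indexed by $X$ of its outcome on $t$ determine $h(\partial_Xt)$. Applied to $t={\Downarrow}e$ and $X=\mathrm{loc}(\lambda(e))$, this gives (1).

We follow the same induction, and only the connected case changes. Build $\theta$ from the strengthened hypothesis for the proper subalphabets. We may assume $X\ne\emptyset$ and $t=\partial_Xt$. Choose $p\in X$; we include in $\Theta$ the labelling $H$ for every choice of $p$.

The class $\mathcal G$ contains a group of prime order $q$. Let $N\ge2K$ be a power of $q$. Then $\mathbb Z/N\mathbb Z$ is a $\mathcal G$-monoid, so $\ell\bmod N$ is definable by Lemma 3.2. Since $|\ell_i-\ell_p|<K$, it determines $\ell_i-\ell_p$ for $i\in X$. This replaces Step 3.

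For an index $n$ in (2), let $Z$ consist of $X$ and of the processes having an event of level greater than $n$. From any event of $u_n$, follow single steps along processes up to an event of a process in $X$. The last event of this path that lies in $u_n$ belongs to a process of $Z$. Hence $u_n=\partial_Zu_n$, and $y_n$ is determined by $Z$ and the $\sigma_i(n)$ with $i\in Z$.

For $i\in X$, use (3). A process $i\notin X$ lies in $Z$ exactly when $\bigvee_{0\le k<\ell_j-n}\mathsf O_k^\ell\mathsf{on}_i$ holds at $\mathsf L_j(t)$ for some $j\in X$. In that case $\sigma_i(n)=\omega_{i,\ell_j-n}(\mathsf L_j(t))$. As $\ell_j-n<2K$, finitely many definable labellings supply all this information.

**(3)⇒(1), when $\mathcal G=\emptyset$.** By Proposition 3.6, it suffices to define $\theta(\mathsf L_i({\downarrow}e))$ for each definable $\theta$ and each process $i$. This is immediate if $\lambda(e)\in\Sigma_i$.

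Add to the dependence graph a vertex $*$ adjacent exactly to the clique $\Sigma_i$. The graph remains chordal. For $b\notin\Sigma_i$, let $C_b$ be the component of $*$ after deleting $b$ and its neighbours. We treat events $e$ labelled $b$ by induction on $|C_b|$.

Let $B$ be the set of vertices outside $C_b$ having a neighbour in $C_b$. All of them are adjacent to $b$. They form a clique: otherwise $b$, together with a shortest path through $C_b$ between two nonadjacent vertices of $B$, would form an induced cycle of length at least four.

Every walk from $*$ to $b$ meets $B$. So each $i$-event below $e$ lies at or below the last event $f<e$ labelled in $B$. If $f$ does not exist, there is no $i$-event below $e$. Otherwise $\mathsf L_i({\downarrow}e)=\mathsf L_i({\downarrow}f)$.

Any two letters of $B$ share a process with $b$. A *since* formula on that process compares their last occurrences below $e$. Hence $a=\lambda(f)$ is definable at $e$, and so is the value at $f$ of any definable labelling.

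If $a\in\Sigma_i$, we are done. Otherwise, deleting $a$ and its neighbours removes all of $B$ and at least one vertex of $C_b$. Thus $C_a\subsetneq C_b$, and the induction hypothesis applies at $f$. ∎

### 4.3 Infinite traces

A *real trace* is defined like a trace, except that $E$ may be countably infinite, with every ${\downarrow}e$ finite. Event formulas keep their meaning. Sentences are now Boolean combinations of two kinds of formulas:

* $\mathsf{EM}_i\,\varphi$: process $i$ has a last event, and it satisfies $\varphi$;
* $\mathsf{Inf}_i\,\varphi$: infinitely many $i$-events satisfy $\varphi$.

A morphism $h\colon\mathrm{Tr}(\Sigma)\to M$ *recognizes* a language $L$ of real traces if membership of a product $t_0t_1\cdots$ of finite traces depends only on the sequence $(h(t_n))_n$. Empty factors are allowed; this is harmless, since $h$ can be refined to detect the empty trace. Finite monoids recognize exactly the MSO definable languages, and aperiodic monoids the first-order definable ones [11].

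**Theorem 4.5.** *A language of real traces is recognized by a $\mathcal G$-monoid if and only if it is defined by such a sentence with event formulas in $\mathsf{LocPastPDL}[\mathcal G]$. In particular, first-order logic over real traces is captured by $\mathsf{EM}_i$, $\mathsf{Inf}_i$ and $\mathsf S_i$.*

A *profile* of $t$ is a pair $(x,y)\in M^2$ with $xy=x$ and $y^2=y$, such that $t=t_0t_1\cdots$ with $h(t_0)=x$ and $h(t_n)=y$ for $n\ge1$. Any one profile of $t$ decides its membership in a language recognized by $h$. Profiles of infinite words over the alphabet $M$ are defined in the same way, using nonempty factors and evaluation in $M$. We need a variant of the classical algebraic form of McNaughton's theorem (see [17]).

**Lemma 4.6.** *If $M$ is a $\mathcal G$-monoid, there is a $\mathcal G$-automaton such that the set of states visited infinitely often on $\alpha\in M^\omega$ determines a profile of $\alpha$.*

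*Proof.* For an idempotent $y$, let $V_y$ be the set of concatenations of two nonempty words of value $y$. For $x\in M$, let $W_{x,y}$ consist of the words of value $x$ followed by a word of $V_y\setminus V_yM^+$. Languages recognized by $\mathcal G$-monoids are closed under Boolean operations and concatenation [12, 18]. So one $\mathcal G$-automaton accepts all the $W_{x,y}$, with suitable sets of final states.

Its infinitely visited states determine the set $R$ of pairs $(x,y)$ such that $\alpha$ has infinitely many prefixes in $W_{x,y}$. Equivalently, $(x,y)\in R$ when infinitely many prefixes of value $x$ are followed in $\alpha$ by a word of $V_y$. By Ramsey's theorem, $R\ne\emptyset$. Order idempotents by $y'\le y$ if $y'=yy'y$, and choose $(x,y)\in R$ with $y$ minimal.

Take infinitely many disjoint occurrences of words of $V_y$ witnessing $(x,y)\in R$. Cut $\alpha$ between the two factors of each. The prefix up to any cut has value $xy$, and the factor between any two cuts has value in $yMy$. By Ramsey's theorem, we may keep infinitely many cuts so that all these factors have the same idempotent value $y'$. Then $(xy,y')\in R$ and $y'\le y$, so $y'=y$. Thus $(xy,y)$ is a profile. ∎

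*Proof of Theorem 4.5.* Given a sentence, take the cascade of Proposition 4.1. For a finite trace and each starting global state, record the state reached, the processes that move, and the subformulas found true on each process. This defines a morphism into the wreath product of the transition monoid with a semilattice, hence into a $\mathcal G$-monoid. It recognizes the language.

For the converse, we first note a product rule. Let $u$ be a possibly infinite prefix of $t$, and let $v$ be its complement. Suppose they have profiles $(x,y)$ and $(x',y')$, given by factorizations $(u_n)$ and $(v_n)$. Enlarging $u_0$, we may assume that every letter of $u_1u_2\cdots$ occurs infinitely often in $u$. Such a letter is independent of all letters of $v$, because pasts are finite. Hence $t=(u_0v_0)(u_1v_1)\cdots$, and $y$ commutes with $x'$ and $y'$. So $(xx',yy')$ is a profile of $t$.

The *limit outcome* of a labelling records, for each $i$, whether $E_i$ is finite. If it is, it records the last value, or $\bot$. Otherwise it records the set of values occurring infinitely often on $E_i$. Limit outcomes of definable labellings are described by sentences. It therefore suffices to prove, by induction on $|\Sigma|$, that the limit outcome of some definable labelling determines a profile.

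For one letter this follows from Proposition 3.6, since only one trace is infinite. The disconnected case follows from the product rule.

In the connected case, the induction hypothesis gives a definable $\theta'$ whose limit outcome determines a profile of any real trace missing a letter. The map $\ell$ and the labellings of Proposition 3.6 depend only on the past, so they extend to real traces. By (L2), every layer of index at most $\ell(e)-K$ is contained in ${\downarrow}e$. Thus these layers are finite, and $z$ and $H$ keep their meaning. Also by (L2), $\ell$ is unbounded exactly when $\Delta_p\ell>0$ infinitely often, and the limit outcome of $\Delta_p\ell$ detects this.

If $\ell$ is unbounded, the values of $z$ along $p$ are the images under $h$ of a factorization of $t$ into finite traces. Run the automaton of Lemma 4.6 on them. Its states are definable by Lemma 3.2, and their limit outcome gives a profile of $t$.

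If $\ell$ is bounded, let $\ell_i$ be its maximum on $E_i$, or $0$ if $E_i=\emptyset$. Define $\omega'_{i,k}$ from $\theta'$ as in Step 1. Along process $i$, the labellings $\mathrm{gap}_{i,b}$ and $\omega'_{i,k}$ are eventually constant, as is $H$ along $p$. Their final values are therefore available.

The gaps determine the differences $\ell_i-\ell_p$, as in Step 3. The final value of $H$ is the image of the finite prefix formed by the layers up to $\ell_p-K$. For each remaining layer $u_n$, the entry at $i$ of the limit outcome of $\theta'$ is:

* $\bot$, if $E_i=\emptyset$ or $n>\ell_i$;
* otherwise, the final value of $\omega'_{i,\ell_i-n}$ on process $i$, if $n<\ell_i$;
* otherwise, the entry at $i$ of the limit outcome of $(\theta')^\ell$ on $t$.

This determines a profile of each of these fewer than $2K$ layers. The product rule then gives a profile of $t$. ∎

Diekert and Muscholl [9] proved that deterministic asynchronous Muller automata accept all regular languages of real traces. Theorem 4.5 and Proposition 4.1 give a cascade form of this result, with a Muller condition that also sees which processes stop. For first-order languages, resets suffice.

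## 5. Conclusion

For accepting languages, distributing a computation requires no simple group beyond those dividing the recognizing monoid. This holds over every distributed alphabet, for finite and infinite traces. Evaluating properties of the past at each event can cost more. Theorem 4.4 says exactly when it does, and shows that any one prime is then enough.

Our constructions are effective, but we have not optimized their size. It would be interesting to know the smallest reset cascade for a given first-order language, and whether the simulation of Theorem 4.2 can be extended to unreachable global states.
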